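\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Anderson-Witting model far from equilibrium]{Anderson-Witting model of the relativistic Boltzmann equation far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Anderson-Witting model on the torus has a global solution for every initial datum of finite energy and entropy, and that every solution converges strongly to the relativistic Maxwellian with the initial mass, momentum and energy. No smallness, regularity, lower bound or higher moment is assumed, and in this class the convergence can be arbitrarily slow. For data of large amplitude and small relative entropy, we also prove uniqueness and exponential decay.
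\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with large solutions of the Anderson-Witting model \cite{AW}:
\begin{align}\label{AW}
\begin{split}
\partial_tF+\hat q\cdot\nabla_xF&=Q(F):=\nu\,(J(F)-F),\qquad \nu=\frac{U_\mu q^\mu}{q^0},\\
F(0,x,q)&=F_0(x,q).
\end{split}
\end{align}
The unknown $F(t,x,q)\ge0$ is the density of particles with position $x\in\T^3=\R^3/\mathbb Z^3$ and momentum $q\in\R^3$. We write $q^0=\sqrt{1+|q|^2}$ and $\hat q=q/q^0$, and we lower indices with $\mathrm{diag}(1,-1,-1,-1)$. A relativistic Maxwellian is a function
$$
J=\frac{n}{M(\beta)}\exp(-\beta U_\mu q^\mu),\qquad M(\beta)=\int_{\R^3}\exp(-\beta q^0)\,dq,
$$
where $n,\beta>0$ and $U^\mu=(\gamma,U)$ with $\gamma=\sqrt{1+|U|^2}$. The parameters of $J(F)$ are obtained from the moments
$$
N^\mu=\int_{\R^3}q^\mu F\,\frac{dq}{q^0},\qquad T^{\mu\lambda}=\int_{\R^3}q^\mu q^\lambda F\,\frac{dq}{q^0}
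$$
through the Landau-Lifshitz conditions \cite{AW,CK}:
\begin{equation}\label{LL}
T^{\mu\lambda}U_\lambda=\varepsilon U^\mu,\qquad n=N^\mu U_\mu,\qquad \widetilde e(\beta):=-\frac{M'(\beta)}{M(\beta)}=\frac{\varepsilon}{n}.
\end{equation}
Their unique solvability is checked in Section 2. At vacuum points, where $F(t,x,\cdot)=0$, we put $J(F)=0$, $n=\varepsilon=0$ and $U=0$. The conditions \eqref{LL} are equivalent to the cancellation property
\begin{equation}\label{cancel}
\int_{\R^3}(1,q^\mu)\,Q(F)\,dq=0.
\end{equation}
The entropy and its local dissipation are
$$
H(F)=\int_{\T^3}\int_{\R^3}F\ln F\,dqdx,\qquad D(t,x)=\int_{\R^3}\nu\,(F-J(F))\ln\frac{F}{J(F)}\,dq\ge0.
$$

Equation \eqref{AW} and the model of Marle \cite{Mar} are the standard relativistic versions of the BGK equation \cite{BGK}. The Cauchy problem for \eqref{AW} was first studied by Hwang and Yun \cite{HY}. Their theorem gives a unique global solution, with exponential decay, for $F_0=J^0+\sqrt{J^0}f_0$. Here $J^0$ is a global Maxwellian with the same conserved quantities as $F_0$, and $f_0$ is small in a Sobolev norm of order at least four. Our aim is to remove the smallness and the regularity from the existence and convergence statements.

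We use the following notation and conventions.
\begin{itemize}
\item $z=(t,x)$ and $v=(1,\hat q)$, so that the characteristics are the lines $s\mapsto z+sv$. The unit ball of $\R^3_q$ is $\BB$. For a space-time set $Z$, $Z_t$ is its section at time $t$.
\item We use the norms
$$
|f|_1=\int_{\R^3}q^0|f|\,dq,\qquad \|f\|_{L^1_1}=\int_{\T^3}|f|_1\,dx,\qquad \|f\|_{\infty,m}=\operatorname{ess\,sup}\,(q^0)^m|f|.
$$
The total energy is $\cE=\|F_0\|_{L^1_1}$.
\item Convergence and compactness of Maxwellians refer to the parameters $(n,U,\beta)\in(0,\infty)\times\R^3\times(0,\infty)$. We often write $J$ for $J(F)$.
\item A \emph{solution} is a nonnegative $F\in C([0,\infty);L^1_1)$ which satisfies \eqref{AW} in integral form along almost every characteristic, and for which
\begin{equation}\label{Hthm}
H(F(t))+\int_0^t\int_{\T^3}D\,dxds\le H(F_0)\qquad(t\ge0).
\end{equation}
We shall see that $|\nu F|_1=|\nu J|_1\le|F|_1$. Hence every solution satisfies the local conservation laws $\partial_\mu N^\mu=0$, $\partial_\mu T^{\mu\lambda}=0$, and conserves total mass, momentum and energy.
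\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
Let $F_0\ge0$ satisfy
\begin{equation}\label{data}
0<\int_{\T^3}\int_{\R^3}F_0\,(q^0+|\ln F_0|)\,dqdx<\infty.
\end{equation}
\begin{enumerate}
\item The problem \eqref{AW} has a global solution.
\item There is exactly one global Maxwellian $J^\infty$ with the same total mass, momentum and energy as $F_0$, and every solution satisfies
$$
\lim_{t\to\infty}\|F(t)-J^\infty\|_{L^1_1}=0.
$$
\end{enumerate}
\end{theorem}

No rate can be added to this statement.

\begin{theorem}\label{slow}
Let $\rho(t)>0$ tend to zero as $t\to\infty$. There is a bounded positive $F_0$ satisfying \eqref{data} such that $\limsup_{t\to\infty}\|F(t)-J^\infty\|_{L^1_1}/\rho(t)=\infty$ for every solution.
\end{theorem}

Uniqueness and exponential decay hold when the relative entropy is small. For uniqueness, the required smallness does not depend on the amplitude.

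\begin{theorem}\label{unique}
Let $m>4$, $a,\Lambda>0$, and let $J^\infty$ be a global Maxwellian. Suppose that $F_0\ge0$ has the same total mass, momentum and energy as $J^\infty$, and that
$$
F_0\ge a\ \text{ on }\T^3\times\BB,\qquad \|F_0\|_{\infty,m}\le\Lambda,\qquad H(F_0)-H(J^\infty)\le\delta.
$$
There are positive numbers $\delta_1(a,J^\infty)$ and $\delta_2(a,J^\infty,m,\Lambda)$ with the following properties.
\begin{enumerate}
\item If $\delta\le\delta_1$, the solution is unique and $\|F(t)\|_{\infty,m}\le\Lambda\exp(C_mt)$.
\item If $\delta\le\delta_2$, then moreover $\|F(t)-J^\infty\|_{\infty,m}\le C\exp(-ct)$ for some $C,c>0$.
\end{enumerate}
\end{theorem}

The data of \cite{HY} satisfy these hypotheses, since $H^4(\T^3\times\R^3)\subset L^\infty$ and $H(F_0)-H(J^0)\le\|f_0\|_{L^2}^2$. We do not study higher regularity. Uniqueness for arbitrary data remains open.

\begin{remark}
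In \cite{HY}, $n$ and $\varepsilon$ are computed in the Eckart frame $u^\mu$, and $U^\mu$ is written as $u^\mu+\mathbf q^\mu/(nh)$, where $\mathbf q^\mu$ is the heat flux and $h$ the enthalpy. These are the first order approximations of \eqref{LL}, and they give the same linearized equation. Taken literally, they do not give \eqref{cancel}, which is stated and used there. Indeed, $\ell^2:=U_\mu U^\mu<1$ when $\mathbf q^\mu\ne0$, and then
$$
\int_{\R^3}Q(F)\,dq=n\Big(\frac{\ell M(\ell\beta)}{M(\beta)}-1\Big)>0,
$$
because $\beta M(\beta)$ is strictly decreasing by \eqref{ebeta} below. We therefore work with the exact conditions \eqref{LL}.
\end{remark}

Later work on models of Anderson-Witting type treats stationary solutions in a slab \cite{HY2}, massless particles in FLRW space-time \cite{HLY}, and polyatomic gases near equilibrium \cite{HRY}. We know of no previous large data result for \eqref{AW}. For the Marle model, whose collision frequency $1/q^0$ is bounded and independent of $F$, see \cite{BCNS,BNU} near equilibrium. Calvo, Jabin and Soler \cite{CJS} constructed large weak solutions of that model in the whole space, and suggested that an extension to \eqref{AW} should be feasible. Like theirs, our existence proof follows the compactness scheme of Perthame \cite{P}. The weighted bound in Theorem \ref{unique} is modelled on Perthame and Pulvirenti \cite{PP}. Large amplitude results for classical equations are in \cite{BKLY,DHWY}.

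For large solutions of the Boltzmann and BGK equations, compactness gives Maxwellian limits along sequences of times \cite{A,De}. This argument does not by itself prevent energy from escaping to infinite momenta, so it does not identify the limit. The quantitative theorems of Desvillettes and Villani \cite{DV} and of Lee \cite{Lee} identify it, but assume bounds on the solution that are uniform in time. The main point of Theorem \ref{main} is that the escape of energy is excluded unconditionally.

To exclude it, we follow the energy from one collision to the next. A collision increases $\ln q^0$, on average, by at most a multiple of the local thermal fraction $1-n/\varepsilon$. The same thermal motion disperses the emitted particles. At late times, the slow particles of the gas are present outside a set of extremely small measure. This limits the size of the regions where the emitted particles can be reabsorbed without degrading their energy. A Lyapunov functional balances the two effects.

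Section 2 collects estimates on the relaxation operator and on transport, and Section 3 constructs solutions. In Section 4 we study the macroscopic fields for large times. Section 5 controls the energy at large momenta. The proofs of the theorems are completed in Section 6.

\section{Preliminaries}
\subsection{The relaxation operator}
In this subsection $F=F(q)\ge0$ and $0<|F|_1<\infty$. Let $p^\mu$ be the momentum $q^\mu$ seen in the rest frame of $U^\mu$. Then
\begin{equation}\label{kin}
p^0=U_\mu q^\mu=\nu q^0,\qquad \nu\,dq=dp,\qquad \max\Big\{1,\frac{q^0}{2\gamma},\frac{\gamma}{2q^0}\Big\}\le p^0\le2\gamma q^0.
\end{equation}
We write $\mm(F)=(N^\mu,T^{\mu\lambda})$ and
$$
e=\frac{\varepsilon}{n},\qquad \theta=1-\frac1e,\qquad R=\gamma e.
$$
The letter $e$ never denotes the base of the natural logarithm.

\begin{lemma}\label{fields}
The conditions \eqref{LL} determine $(n,U,\beta)$ uniquely, as a smooth function of $\mm(F)$ on the open set $\cO$ where $T$ is positive definite and $0<n<\varepsilon$. We always have $\mm(F)\in\cO$. Moreover, for every vector $V^\mu$ and every $m\ge0$,
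\begin{gather}
\varepsilon\,(U^\mu V_\mu)^2\le T^{\mu\lambda}V_\mu V_\lambda,\quad\text{in particular}\quad\varepsilon\gamma^2\le T^{00},\label{TVV}\\
\frac3{2\beta}\le\widetilde e(\beta)-1\le\frac3\beta,\label{ebeta}\\
\int(1,q^\mu)\,\nu F\,dq=\int(1,q^\mu)\,\nu J\,dq=(n,\varepsilon U^\mu),\label{mom}\\
J\le Cne^{-3}\theta^{-3/2}\exp(-\beta(p^0-1)),\qquad (p^0)^mJ\le C_mne^{m-3}\theta^{-3/2}.\label{Jbound}
\end{gather}
\end{lemma}
\begin{proof}
The matrix $T$ is positive definite, because $\{q:V_\mu q^\mu=0\}$ is a null set for $V\neq0$. Diagonalize the Minkowski form in a basis which is orthonormal for $T$. Exactly one eigenvalue is positive. It is simple, and only its eigenvectors are timelike. This gives $(\varepsilon,U)$, their smoothness, and \eqref{TVV}. Also $n=\int F\,dp<\int p^0F\,dp=\varepsilon$.

For the probability density $\exp(-\beta p^0)/M(\beta)$, the mean of $p^0$ is $\widetilde e$ and its variance is $-\widetilde e\,'$. Integration by parts shows that the mean of $|p|^2/p^0$ is $3/\beta$. Since $p^0-1\le|p|^2/p^0\le2(p^0-1)$, we get \eqref{ebeta}. Thus $\widetilde e$ is a diffeomorphism from $(0,\infty)$ onto $(1,\infty)$, which determines $\beta$. The identities \eqref{mom} follow from \eqref{LL} and a computation in the rest frame.

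Integrating over $\{p^0\le1+1/\beta\}$ and using \eqref{ebeta}, we find
$$
M(\beta)\exp(\beta)\ge c(\beta^{-1}+\beta^{-2})^{3/2}\ge c\,(e^2\theta)^{3/2}.
$$
Together with $p^0\le e(1+\beta(p^0-1))$, this gives \eqref{Jbound}.
\end{proof}

By \eqref{mom}, energy is absorbed and emitted at the same rate $\varepsilon\gamma\le T^{00}$. We introduce the corresponding probability laws
$$
\Ab[\phi]=\frac1{\varepsilon\gamma}\int\phi\,q^0\nu F\,dq,\qquad \Em[\phi]=\frac1{\varepsilon\gamma}\int\phi\,q^0\nu J\,dq.
$$

\begin{lemma}\label{laws}
The following hold.
\begin{enumerate}
\item $\Ab[R/q^0]=\Em[R/q^0]=\Ab[\gamma\nu]=\Em[\gamma\nu]=1$.
\item $\Em[q^0/R]\le1+11\theta$, and hence $\Em[\ln(q^0/R)]\le11\theta$.
\item $\Ab[\one_{\gamma\nu>L}]\le2\theta/L$ for $L\ge8$.
\item Under $\Em$, the velocity $\hat q$ has a density bounded by $C\gamma^2R^2\theta^{-3/2}$. For $L\ge2$, the set
$$
\cQ_L=\big\{q:\ R/L\le q^0\le LR,\ \ |\hat q-U/\gamma|\le L/\gamma\big\}
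$$
has probability at least $1-14/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{mom}.

(2) The probability measure $J\,dp/n$ gives $q^0$ the mean $R$, and $|q^0-\gamma|\le2\gamma|p|$. Integration by parts and \eqref{ebeta} give
$$
\int|p|^2J\,dp=\frac1\beta\int\Big(3p^0+\frac{|p|^2}{p^0}\Big)J\,dp\le\frac{4ne}{\beta}\le\frac83ne^2\theta.
$$
Therefore $\Em[q^0/R]=1+(nR^2)^{-1}\int(q^0-R)^2J\,dp\le1+32\theta/3$.

(3) By \eqref{kin}, $\gamma\nu\le2(p^0)^2$, so $\gamma\nu>8$ implies $p^0>2$. Thus
$$
L\,\Ab[\one_{\gamma\nu>L}]\le\Ab[\gamma\nu\one_{p^0>2}]=\frac1\varepsilon\int_{p^0>2}p^0F\,dp\le\frac2\varepsilon\int(p^0-1)F\,dp=2\theta.
$$

(4) Since $dq=(q^0)^5d\hat q$, the density is at most $(2\gamma)^5(p^0)^6J/(\varepsilon\gamma)$, and we apply \eqref{Jbound}. The last claim follows from (1), (2), Markov's inequality and $|\hat q-U/\gamma|^2\le2\nu/\gamma$.
\end{proof}

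\begin{lemma}\label{PP}
For $m>4$ we have $\|\nu J\|_{\infty,m}\le C_m\|F\|_{\infty,m}$.
\end{lemma}
\begin{proof}
By Lemma \ref{laws} (1), the set $\Sigma=\{4q^0\ge\gamma\max(e,p^0)\}$ has $\Ab$-probability at least $1/2$. Hence
$$
\frac{nR}2\le\int_\Sigma q^0F\,dp\le C\|F\|_{\infty,m}\int\big(\gamma\max(e,p^0)\big)^{1-m}dp\le C\|F\|_{\infty,m}R^{1-m}e^3.
$$
If $\theta\le1/16$, then
$$
\Ab[\one_{p^0>1+16\theta}]\le\frac2\varepsilon\int_{p^0>1+16\theta}p^0F\,dp\le\frac{1+16\theta}8\le\frac14.
$$
In that case we repeat the estimate on $\Sigma\cap\{p^0\le1+16\theta\}$, whose $p$-volume is at most $C\theta^{3/2}$. In all cases $nR^m\le Ce^3\theta^{3/2}\|F\|_{\infty,m}$. Now use $(q^0)^m\nu\le(2\gamma)^{m-1}(p^0)^m$ and \eqref{Jbound}.
\end{proof}

\begin{lemma}\label{closed}
Let each $J_j$ be a Maxwellian or zero. Suppose that $J_j\to g$ against functions in $C_c(\R^3)$, with $0\ne g\in L^1$. Then $g$ is a Maxwellian, and the parameters of $J_j$ converge to those of $g$.
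\end{lemma}
\begin{proof}
For large $j$ we have $J_j=\exp\ell_j$, with $\ell_j$ in the span of $1$ and the $q^\mu$. Suppose $|\ell_j|\to\infty$ along a subsequence. We may assume $\ell_j/|\ell_j|\to\ell\ne0$. Then $J_j\to\infty$ locally uniformly on $\{\ell>0\}$, so this set is empty. Also $J_j\to0$ locally uniformly on $\{\ell<0\}$. As $\{\ell=0\}$ is a null set, $g=0$, a contradiction. So $\ell_j$ is bounded and converges to $\ln g$. Integrability of $g$ forces it to be a Maxwellian.
\end{proof}

\subsection{Transport estimates}
We use velocity averaging in the following form. It reduces to the usual statement by the change of variable $q\mapsto\hat q$.

\begin{lemma}[\cite{GLPS,GS}]\label{avg}
Let $I$ be a bounded interval. Suppose that $\{f_j\}$ is relatively weakly compact in $L^1(I\times\T^3\times\R^3)$, and that $(\partial_t+\hat q\cdot\nabla_x)f_j$ is bounded in this space. Then $\int f_j\phi\,dq$ is relatively compact in $L^1(I\times\T^3)$ for each $\phi\in C_c(\R^3)$.
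\end{lemma}

The same change of variable gives, for $g\ge0$ on $\T^3$,
\begin{equation}\label{disp}
\int_{|q|\le L}g(x+s\hat q)\,dq\le C_L(1+|s|^{-3})\|g\|_{L^1(\T^3)}.
\end{equation}

\begin{lemma}\label{lines}
Let $0\le\kappa\in L^1(\R\times\R^3)$. If $0\le g_j\le1$ and $g_j\to0$ in $L^1_{loc}(\R\times\T^3)$, then
$$
\sup_x\iint\kappa(s,q)\,g_j(s,x+s\hat q)\,dsdq\to0.
$$
\end{lemma}
\begin{proof}
By density we may assume that $\kappa$ is bounded, with compact support in $\{s\ne0\}$. Then \eqref{disp} applies.
\end{proof}

In the next two lemmas $F$ is a solution, extended periodically in $x$.

\begin{lemma}\label{flux}
Let $\phi$ be $1$-Lipschitz on $\R^3$, let $d>0$, and let $\mathcal C\subset[0,\infty)\times\R^3$ be a unit cube. Then
$$
\int_{\mathcal C\cap\{0<t-\phi(x)<d\}}(T^{00}-T^{0i}\partial_i\phi)\,dz\le C\cE d.
$$
\end{lemma}
\begin{proof}
The integrand is nonnegative. Test the conservation of energy with $\chi(z)g(t-\phi(x))$, where $\chi\ge\one_{\mathcal C}$ is a smooth cutoff, and $g$ is smooth with $0\le g\le2d$ and $g'\ge\one_{[0,d]}$. The initial term and the terms containing derivatives of $\chi$ are bounded by $C\cE d$.
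\end{proof}

The frequency $\nu$ need not be locally integrable, so Duhamel's formula requires some care. Along a fixed characteristic we regard all quantities as functions of time, and put $\pi(s,t)=\exp(-\int_s^t\nu)$, with $\exp(-\infty)=0$. By \eqref{kin}, $\pi(s,t)\le\exp(-(t-s)/q^0)$.

\begin{lemma}\label{duhamel}
Fix $t_0\ge0$. Along almost every characteristic,
\begin{equation}\label{Duh}
F(t)=\pi(t_0,t)F(t_0)+\int_{t_0}^t\pi(s,t)(\nu J)(s)\,ds\qquad(t\ge t_0).
\end{equation}
For almost every $s>t_0$ with $J(s)>0$, and for $s=t_0$ if $F(t_0)>0$, we also have
\begin{equation}\label{prob}
\pi(s,t)+\int_s^t\pi(s,s')\nu(s')\,ds'=1\qquad(t\ge s).
\end{equation}
\end{lemma}
\begin{proof}
On almost every characteristic, $\nu F$ and $\nu J$ are locally integrable. Solve
$$
F'+\min(\nu,L)F=\nu J-(\nu-L)_+F
$$
and let $L\to\infty$ to get \eqref{Duh}. The left side of \eqref{prob} is at most $1$ and is nonincreasing in $t$. Inserting \eqref{Duh} into $F(t)+\int_{t_0}^t\nu F=F(t_0)+\int_{t_0}^t\nu J$ shows that it equals $1$ in the stated cases.
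\end{proof}

\section{Global existence}
\begin{proposition}\label{exist}
Under \eqref{data}, there is a solution of \eqref{AW}. It can be chosen so that $\|F(t)\|_{\infty,m}\le\exp(C_mt)\|F_0\|_{\infty,m}$ for $m>4$. Every solution satisfies, for $0<\delta\le1$,
\begin{equation}\label{tail}
\iint(q^0)^{1-\delta}F(t)\,dqdx\ge\iint(q^0)^{1-\delta}F_0\,dqdx-11\delta\cE t.
\end{equation}
\end{proposition}
\begin{proof}
$\bullet$ Proof of \eqref{tail}: By Lemma \ref{laws} and Jensen's inequality, $\Ab[(R/q^0)^\delta]\le1$ and $\Em[(R/q^0)^\delta]\ge1-11\delta$. Hence
$$
\int(q^0)^{1-\delta}Q(F)\,dq\ge-11\delta\,\varepsilon\gamma\ge-11\delta\,T^{00}.
$$
A similar combination of Jensen's inequality and a variance bound is used for the classical BGK equation in \cite{CS}.

\noindent$\bullet$ Approximation: Take $\chi_j\in C_c^\infty(\cO)$ with $0\le\chi_j\le1$, equal to $1$ on any given compact subset of $\cO$ for large $j$. Put $Q_j(F)=\chi_j(\mm(F))Q(F)$. The functions $\chi_j\nu J\in L^1(q^0dq)$ and $\chi_j\nu\in L^\infty(dq)$ are bounded Lipschitz functions of $\mm(F)$. They vanish when $|F|_1=T^{00}$ is large. So $Q_j$ is globally Lipschitz for $|\cdot|_1$ on nonnegative functions, and $Q_j(F)+C_jF\ge0$ for some $C_j$. Picard iteration gives a global nonnegative $F_j\in C([0,\infty);L^1_1)$ solving \eqref{AW} with $Q_j$ in place of $Q$.

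Since $\chi_j$ does not depend on $q$, the conservation laws and \eqref{tail} hold for $F_j$. Along a characteristic, $F_j$ stays positive once it is positive, and
$$
(F_j\ln F_j-F_j)'=-\chi_j\nu_j(F_j-J_j)\ln(F_j/J_j)+Q_j(F_j)\ln J_j.
$$
The last term is integrable in $(t,x,q)$ on bounded time intervals, and its $q$-integral vanishes. This gives \eqref{Hthm} for $F_j$, with dissipation $\chi_jD_j$. If $\|F_0\|_{\infty,m}<\infty$, then $\|F_j(t)\|_{\infty,m}$ is locally bounded, because $\chi_j\nu_jJ_j\le C_j\exp(-q^0/C_j)$. Lemma \ref{PP} and Gr\"onwall's inequality then give the weighted bound uniformly in $j$.

\noindent$\bullet$ Passage to the limit: We work on a bounded time interval. Recall the standard bound
\begin{equation}\label{absH}
\iint F|\ln F|\,dqdx\le H(F)+C(1+\|F\|_{L^1_1}).
\end{equation}
By \eqref{tail} and conservation of energy, the energy of $F_j(t)$ in $\{q^0>2^{1/\delta}\}$ tends to zero with $\delta$, uniformly in $j$ and $t$. By the Dunford-Pettis theorem, $q^0F_j\rightharpoonup q^0F$ in $L^1$ along a subsequence. By Lemma \ref{avg}, we may assume that $\mm(F_j)\to\mm(F)$ in $L^1$ and almost everywhere.

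We claim that $q^0\chi_j\nu_jF_j\rightharpoonup q^0\nu F$ and $q^0\chi_j\nu_jJ_j\rightharpoonup q^0\nu J$ in $L^1$. The contribution of a space-time set to either term is at most the integral of $T_j^{00}$ over it. So the vacuum set of $F$ and sets of small measure are negligible. On the rest, Egorov's theorem lets us assume that $\mm(F_j)$ converges uniformly, within a compact subset of $\cO$. There the claim follows from Lemma \ref{fields}.

We can now pass to the limit in the integral equation. This gives $F_j(t)\rightharpoonup F(t)$ for each $t$, and $F\in C([0,\infty);L^1_1)$. Finally, $\chi_jD_j=\int\Psi(\chi_j\nu_jF_j,\chi_j\nu_jJ_j)\,dq$, where $\Psi(a,b)=(a-b)\ln(a/b)$ is convex. Weak lower semicontinuity gives \eqref{Hthm}.
\end{proof}

\section{Estimates on the macroscopic fields}
In this section and the next, $F$ is any solution with data satisfying \eqref{data}. By \eqref{Hthm} and \eqref{absH}, $D\in L^1((0,\infty)\times\T^3)$.

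\subsection{Limit points}
The first step is in the spirit of \cite{De}.

\begin{proposition}\label{limit}
There is a compact set $\cK_0$ of Maxwellians with the following property. Every sequence $t_j\to\infty$ has a subsequence along which, for some $\bar J\in\cK_0$, we have $F(t_j)\to\bar J$ in $L^1(dqdx)$ and $J(F)(t_j+t,x)\to\bar J$ for almost every $(t,x)$ with $t>0$.
\end{proposition}
\begin{proof}
By the Cauchy-Schwarz inequality, $\int|Q(F)|\,dq\le\sqrt{nD}$. Since $\nu\ge1/(2\gamma)$, \eqref{TVV} gives
\begin{equation}\label{pinsker}
\int\big(|Q(F)|+|F-J|\big)\,dq\le3\sqrt{T^{00}D}.
\end{equation}
Put $F_j=F(t_j+\cdot)$. Along a subsequence, $F(t_j)\rightharpoonup\bar F_0$ in $L^1$, and $\bar F_0$ has the mass of $F_0$. By \eqref{pinsker}, $Q(F_j)$ and $F_j-J(F_j)$ tend to zero in $L^1$ on bounded time intervals. Thus $F_j\rightharpoonup\bar F=\bar F_0(x-t\hat q,q)$.

Apply Lemma \ref{avg} to a countable dense family of test functions. Along a further subsequence, $J(F_j)(z)\to\bar F(z,\cdot)$ against $C_c(\R^3)$ for almost every $z$. By Lemma \ref{closed}, $\bar F(z,\cdot)$ is a Maxwellian or zero.

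Let $\bar J=\int\bar F_0\,dx$. For $\phi\in C_c(\R^3)$ we have $\int\phi\bar F(t)\,dq\to\int\phi\bar J\,dq$ in $L^1(\T^3)$ as $t\to\infty$. This is the Riemann-Lebesgue lemma when $\bar F_0$ is a trigonometric polynomial in $x$, and it follows in general by density. By Lemma \ref{closed} again, $\bar J$ is a Maxwellian, and $\bar F(t)\to\bar J$ almost everywhere along a sequence of times. The masses agree, so this convergence holds in $L^1$. But $\|\bar F(t)-\bar J\|_{L^1}$ is constant, and hence $\bar F=\bar J$.

It follows that $J(F_j)\to\bar J$ almost everywhere. So $F_j\to\bar J$ locally in measure, and then in $L^1((0,1)\times\T^3\times\R^3)$ by equality of masses. As $Q(F_j)\to0$, also $F(t_j)\to\bar J$ in $L^1$.

Finally, $\bar J$ has the mass of $F_0$, energy at most $\cE$, and entropy at most $H(F_0)$. Such Maxwellians form a relatively compact set, by the Dunford-Pettis theorem and Lemma \ref{closed}.
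\end{proof}

\subsection{Slow particles}
We measure the presence of slow particles by
$$
\sigma(z)=\int_\BB\min\{F(z,q),1\}\,dq.
$$

\begin{lemma}\label{lower}
Suppose that $\sigma(z)\ge\sigma_0>0$. The following hold at $z$, with $c$ and $\beta_*$ depending only on $\sigma_0$.
\begin{enumerate}
\item $n\ge c\gamma$, $\ \varepsilon-n\ge c\max\{\gamma^2,R\}$ and $T^{00}\ge c\gamma^4$.
\item If $\beta\ge\beta_*$ and $n\le(\beta\gamma)^2$, then $D\ge c\beta\gamma^2$.
\item If $T^{00}\le L$, then $\mm(F)$ lies in a compact subset of $\cO$ depending only on $\sigma_0$ and $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $F\ge c$ on a subset of $\BB$ of measure at least $\sigma_0/2$. Remove from it a small ball centered at $U$. We obtain a set $\BB'$ with $|\BB'|\ge c$, on which $p^0-1\ge c\gamma$ and $\nu\ge c\gamma$. Integration over $\BB'$ gives $n\ge c\gamma$ and $\varepsilon-n=\int(p^0-1)\nu F\,dq\ge c\gamma^2$. The rest of (1) follows from $R=\gamma+\gamma(\varepsilon-n)/n$ and \eqref{TVV}.

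In the situation of (2), \eqref{ebeta} and \eqref{Jbound} give $J\le Cn\beta^{3/2}\exp(-c\beta\gamma)\le\exp(-c\beta\gamma/2)$ on $\BB'$. So the integrand of $D$ is at least $c\beta\gamma^2$ there.

For (3), integration over $\BB'$ also gives $T\ge c\,\mathrm{Id}$, and we combine this with (1).
\end{proof}

Let $\cK$ be a compact set of Maxwellians. Choose $a\in(0,1]$ and $b\ge1$ so that every member of $\cK$ is at least $a$ on $\BB$ and has frequency $1/b\le\nu\le b$. Set $a_1=\frac a{4b}\exp(-b-1)$, $\sigma_0=a_1|\BB|/2$, and
$$
W=\{z:J(F)(z)\notin\cK\},\qquad Z=\{z:\sigma(z)<\sigma_0\},\qquad y_j=\int_j^{j+1}|Z_t|^{3/4}dt.
$$
Since $\sigma_0\le a|\BB|/2$, Markov's inequality gives
\begin{equation}\label{Zsmall}
|Z_t|\le C\inf_{\bar J\in\cK}\|F(t)-\bar J\|_{L^1}.
\end{equation}
The set $Z$ also satisfies a superlinear recursion.

\begin{lemma}\label{void}
There are $\eta,C>0$, depending only on $a,b,\cE$, such that
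$$
y_j\le C(y_{j-1}+y_j)^{13/12}
$$
for each $j\ge1$ with $|W\cap\{|t-j|\le1\}|\le\eta$. If $F_0\ge a$ on $\T^3\times\BB$, the same is true for $j=0$, with $y_{-1}=0$.
\end{lemma}
\begin{proof}
$\bullet$ Lines through a point of $Z$: For $q\in\BB$, the function $f=\min\{F,1\}$ satisfies, along characteristics,
\begin{equation}\label{fineq}
f'+\nu\one_{Z^c}f\ge\frac ab\one_{W^c}-\nu f\one_Z.
\end{equation}
By Lemma \ref{lower} (1), $\nu\one_{Z^c}\le b+C(T^{00})^{1/4}\one_W$.

Fix $z$ with $j\le t\le j+1$, and consider the segments $z-sv$, where $0<s<\min\{1,t\}$ and $q\in\BB$. By \eqref{disp} and H\"older's inequality,
$$
\int_\BB T^{00}(z-sv)^{3/10}\,dq\le Cs^{-9/10}.
$$
So $(T^{00})^{1/4}$ is bounded in $L^{6/5}(dsdq)$, uniformly in $z$. By Lemma \ref{lines}, $\one_W(z-sv)$ is uniformly small in $L^6(dsdq)$ when $\eta$ is small. Therefore, for at least three quarters of the $q\in\BB$, the segment spends time at most $1/2$ in $W$ and has $\int\nu\one_{Z^c}\,ds\le b+1$. For these $q$, \eqref{fineq} gives
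$$
f(z,q)\ge2a_1-\int(\nu f\one_Z)(z-sv,q)\,ds.
$$
When $j=0$, we use $F_0\ge a$ here instead of the source term.

Let $\mathcal L$ be the set of characteristics with $q\in\BB$ on which $\int_{|t-j|\le1}\nu f\one_Z\,dt>a_1$, and let $\ell$ be its $dxdq$ measure. If $z\in Z$, then $f(z,q)<a_1$ on at least half of $\BB$. So, for almost every $z\in Z$ with $j\le t\le j+1$, the line through $z$ belongs to $\mathcal L$ for a set of $q$ of measure at least $|\BB|/4>1$.

By \eqref{kin}, $\gamma^2\sigma\le C\varepsilon$ everywhere. Hence $\int_\BB\nu f\,dq\le2\gamma\sigma\le C(T^{00})^{1/4}$, and H\"older's inequality yields
\begin{equation}\label{ell}
\ell\le C\int_{Z\cap\{|t-j|\le1\}}(T^{00})^{1/4}dz\le C(y_{j-1}+y_j).
\end{equation}

\noindent$\bullet$ Counting lines: We estimate pairwise overlaps, as in C\'ordoba's argument for the Kakeya problem \cite{Co}. Discard a null set of times in $[j,j+1]$. If $Y\subset Z_t$, the lines of $\mathcal L$ which meet $Y$ at time $t$ have measure at least $|Y|$. In particular $|Z_t|\le\ell$.

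For $0<r\le\ell$, let $I_r=\{t\in[j,j+1]:|Z_t|\ge r\}$. Choose a maximal $\tau$-separated family $t_1,\dots,t_K$ in $I_r$, so that $|I_r|\le2\tau K$. Choose $Y_i\subset Z_{t_i}$ with $|Y_i|=r$. By \eqref{disp}, the lines with $q\in\BB$ meeting both $Y_i$ and $Y_{i'}$ at the corresponding times have measure at most $Cr^2|t_i-t_{i'}|^{-3}$. Thus
$$
\ell\ge Kr-CKr^2\tau^{-3}.
$$
With $\tau=(2Cr)^{1/3}$ we get $|I_r|\le C\ell r^{-2/3}$. Hence $y_j=\frac34\int_0^\ell r^{-1/4}|I_r|\,dr\le C\ell^{13/12}$, and \eqref{ell} completes the proof.
\end{proof}

Until the end of Section 5, $\cK$ is a compact neighborhood of $\cK_0$. Proposition \ref{limit} and \eqref{Zsmall} give
\begin{equation}\label{sparse}
|(W\cup Z)\cap\{j\le t\le j+1\}|\to0,\qquad y_j\to0\qquad(j\to\infty).
\end{equation}
By Lemma \ref{void}, $y_j\le Cy_{j-1}^{13/12}$ for large $j$, so $y_j$ decays doubly exponentially. In particular,
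\begin{equation}\label{zeta}
\zeta(t):=\int_t^\infty|Z_s|\,ds\le C\exp(-t^2).
\end{equation}
We shall also use the function
$$
\omega(t)=\zeta(t)^{2/3}+\int_0^\infty\int_{\T^3}\frac{D(t+s,x)}{(1+s)^2}\,dxds,
$$
which belongs to $L^1(0,\infty)$.

\section{Estimates on the energy at large momenta}
The goal of this section is the following.

\begin{proposition}\label{tight}
We have $\displaystyle\lim_{L\to\infty}\limsup_{t\to\infty}\iint_{q^0>L}q^0F(t)\,dqdx=0$.
\end{proposition}

For a constant $N_*\ge\beta_*$, to be fixed in Subsection 5.3, define
$$
G=\{z\notin Z:\ \varepsilon-n\le N_*,\ \beta\le N_*\},\qquad B=G^c.
$$
We take $N_*$ so large that $B\subset W\cup Z$. By Lemma \ref{lower} (1) and \eqref{ebeta}, the Maxwellians $J(F)(z)$, $z\in G$, lie in a compact set. We also fix the absolute constants
$$
A_0=4000,\quad A_1=11A_0+2,\quad A_2=A_1+1,\quad A_3=\sup_{r\ge1}\frac{4(A_2+A_0+A_0\ln r)}{r^{1/2000}}.
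$$

Call $(z,q)$ \emph{typical} if $z\in B$ is not a vacuum point and $\gamma\nu\le A_3R^{1/1000}$. Put $\Gamma_*(q)=A_2+(A_0-1)\ln q^0$. For typical pairs, let
$$
\Gamma(z,q)=\min\Big\{\Gamma_*(q),\ \ln e+A_0\big(|\ln(R/q^0)|-2\big)_+\Big\},
$$
and let $\Gamma=\Gamma_*$ otherwise. For small $k>0$, our weights are
$$
w(z,q)=\exp\big(k(\Gamma-A_2-A_0\ln q^0)\big),\qquad \psi(z)=\exp\big(k(\ln e-A_2-A_0\ln R)\big).
$$
We assume $kA_0\le1/2000$ and $kA_2\le\ln2$. Then
\begin{equation}\label{wbounds}
\exp(-kA_2)(q^0)^{-kA_0}\le w\le(q^0)^{-k},\qquad \tfrac12R^{-1/2000}\le\psi\le R^{-k(A_0-1)}.
\end{equation}
All constants below are independent of $k$.

\subsection{Estimate of the absorption}
\begin{lemma}\label{absorb}
At every non-vacuum point $z\in B$ we have $\Ab[w(z,\cdot)]\le\psi\,(1+k\theta)$.
\end{lemma}
\begin{proof}
Put $y=R/q^0$ and $\delta=kA_0$. For typical pairs,
$$
w\le\psi\max\{y^\delta,\ \exp(-2\delta),\ y^{2\delta}\exp(-2\delta)\}\le\psi\,(1+\delta(y-1)).
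$$
Here we used the concavity of $y^\delta$ and $(y/2)^{2\delta}$, and $\exp(-2\delta)\le1-\delta$. For the other pairs,
$$
w\le1\le\psi\,(1+\delta(y-1))+k(A_2+A_0+A_0\ln R).
$$
By Lemma \ref{laws}, $\Ab[y]=1$, and the atypical $q$ have probability at most $2\theta/(A_3R^{1/1000})$. The choice of $A_3$ and \eqref{wbounds} give the result.
\end{proof}

\subsection{Estimate of the emission}
Fix a non-vacuum point $z=(t,x)$. Choose $q$ with law $\Em$. Then choose a flight time $s>0$ with density $\pi(t,t+s)\nu(z+sv,q)$. By Lemma \ref{duhamel}, this defines a probability law for almost every such $z$. We still write $\Em$ for its expectation. Let $z'=z+sv$ be the point of absorption, and mark quantities evaluated at $(z',q)$ by a prime. For any set $\cF$ of pairs $(q,s)$,
\begin{equation}\label{basic}
\Em[\one_\cF]\le\Em\int_0^\infty\one_\cF(q,s)\,\nu(z+sv,q)\exp(-s/q^0)\,ds.
\end{equation}

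\begin{lemma}\label{emit}
For almost every non-vacuum point $z$ with $t$ sufficiently large,
$$
\Em[\Gamma']\ge\ln e+A_1\theta-C\gamma\,\omega(t)-2\min\{1,R^3\zeta(t)\}\ln R.
$$
\end{lemma}
\begin{proof}
We distinguish three cases. The small constant $\theta_0$ is fixed in the first, the large constant $R_0$ in the second, and the starting time in the third. We write $\zeta=\zeta(t)$ and $\omega=\omega(t)$.

\medskip
\noindent$\bullet$ The case $\theta\le\theta_0$: We assume $4A_1\theta_0\le1$. Then $\ln e\le2\theta$, and $R$ is comparable to $\gamma$. The complement of $\cQ_{140}$ has probability at most $1/10$. Let
$$
\cF=\{q\in\cQ_{140},\ \Gamma'<4A_1\theta\}.
$$
On $\cF$, the pair $(z',q)$ is typical, $\ln e'<4A_1\theta$, and $|\ln(R'/q^0)|\le3$. By \eqref{ebeta}, it follows that
$$
z'\in\Omega:=\{\gamma'\ge c\gamma,\ \beta'\ge c/\theta\},\qquad \nu'\le C\gamma^{-3/4}.
$$
By \eqref{basic}, the part of $\cF$ with $s\le s_1:=c_1\gamma^{3/4}$ has probability at most $1/10$ if $c_1$ is small. Since $\pi(t,t+s)\le\exp(-s/q^0)$, the same is true for the part with $s\ge s_2:=C_1\gamma$ if $C_1$ is large.

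Let $s_1\le s\le s_2$. The points $s\hat q$, $q\in\cQ_{140}$, lie in a ball of bounded radius. By Lemma \ref{laws} (4), the law of $x+s\hat q$ on $\T^3$, restricted to $\cQ_{140}$, has density at most $C\gamma^4\theta^{-3/2}s_1^{-3}$. So the remaining part of $\cF$ has probability at most
$$
C\gamma\,\theta^{-3/2}\,|\Omega\cap\{t\le t'\le t+s_2\}|.
$$
If $\theta_0$ is small, then $\beta'\ge\beta_*$ on $\Omega$. By Lemma \ref{lower} (2), at each point of $\Omega\setminus Z$ either $T^{00}\ge c\gamma^2\theta^{-2}$ or $D\ge c\gamma^2\theta^{-1}$. Hence
$$
|\Omega\cap\{t\le t'\le t+s_2\}|\le C\theta^2\gamma^{-1}+C\theta\omega+\zeta.
$$
These constants do not depend on $\theta_0$. For small $\theta_0$, the event $\{\Gamma'<4A_1\theta\}$ thus has probability at most
$$
\tfrac12+C\gamma\theta^{-1/2}\omega+C\min\{1,\gamma\theta^{-3/2}\zeta\}.
$$
Since $\Gamma\ge0$ and $\theta\min\{1,\gamma\theta^{-3/2}\zeta\}\le(\gamma\zeta)^{2/3}\le\gamma\omega$, we conclude that
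$$
\Em[\Gamma']\ge2A_1\theta-C\gamma\omega\ge\ln e+A_1\theta-C\gamma\omega.
$$

\medskip
\noindent$\bullet$ The case $\theta>\theta_0$, $R\ge R_0$: Put $L=R^{1/1000}$ and
$$
\cF=\{q\in\cQ_L,\ \Gamma'<\ln e+\ln L\}.
$$
On $\cQ_L$ we have $\ln e+\ln L\le2\ln R\le\Gamma_*$. So on $\cF$ the pair $(z',q)$ is typical, $e'\le Le$, and $|\ln(R'/q^0)|\le2+\frac12\ln L\le\ln L$. For large $R_0$, it follows that
\begin{equation}\label{onF}
L^{-2}R\le R'\le L^2R,\qquad \gamma'\ge L^{-3}\gamma,\qquad \nu'\le L^5/\gamma\qquad\text{on }\cF.
\end{equation}
Let $S_0=L^{-6}\gamma$, $S_1=R^{9/20}$ and $S_2=\max\{S_0,S_1\}$. For $S_0\le S\le S_2$, write
$$
\langle g\rangle_S=\Em\Big[\one_{\cQ_L}\int_S^{2S}g(z+sv,q)\,ds\Big],\qquad \Phi=T^{00}-T^{0i}\hat q^i.
$$

\noindent{\bf Claim:} We have
\begin{equation}\label{claim}
\langle T^{00}\rangle_S\le CL^{18}R^2,\qquad \langle\one_Z\rangle_S\le CL^{18}R^2\zeta,\qquad \langle\Phi\rangle_S\le CL^{20}(1+S).
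\end{equation}

\noindent{\bf Proof of the claim:} Work in $\R^4$ with origin at $z$. Note that $\frac12(q^0)^{-2}\le1-|\hat q|\le(q^0)^{-2}$. So the points $(s,y)=sv$, with $q\in\cQ_L$ and $S\le s\le2S$, satisfy
$$
0<s-|y|\le2SL^2R^{-2}\le1,\qquad |y-sU/\gamma|\le2SL/\gamma.
$$
During a unit time interval, $y$ stays within a bounded distance of a sphere, and inside a ball of radius $1+2SL/\gamma$. Hence these points are covered by
$$
C(1+S)(1+SL/\gamma)^2\le CL^{18}S^3\gamma^{-2}
$$
unit cubes, where we used $S\ge S_0$. By Lemma \ref{laws} (4), their density is at most $C\gamma^2R^2S^{-3}$. Multiplying the two bounds gives the first two estimates. For the third, observe that
$$
\Phi\le\big(T^{00}-T^{0i}y^i/|y|\big)+L^2R^{-2}T^{00}.
$$
We bound the first term on each cube by Lemma \ref{flux} with $\phi(y)=|y|$, and the second by the first estimate. This proves the claim.

\medskip
We now split $\cF$ according to the flight time.

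(i) $s\le2S_0$. By \eqref{basic} and \eqref{onF}, this part has probability at most $2/L$.

(ii) $2S_0<s\le2S_2$. This part is empty unless $S_2=S_1$. Since $\Phi'=\int(1-\hat q\cdot\hat q_*)q_*^0F(z',q_*)\,dq_*$, we have $2\Phi'\ge T^{\mu\lambda}(z')v_\mu v_\lambda$ and $\Phi'\ge(1-|\hat q|)T^{00}(z')$. By \eqref{TVV} and $\gamma'\nu'\ge1/2$,
$$
\Phi'\ge\frac{\varepsilon'}2\max\Big\{\nu',\frac{\gamma'}{q^0}\Big\}^2\ge\frac{\varepsilon'}2(\nu')^{3/2}\Big(\frac{\gamma'}{q^0}\Big)^{1/2}\ge\frac{\varepsilon'\nu'}{\sqrt{8q^0}}.
$$
Outside $Z$ we have $\varepsilon'\ge cR'$ by Lemma \ref{lower} (1). So \eqref{onF} gives
$$
\nu'\le CL^3R^{-1/2}\Phi'+L^5\one_Z(z')\qquad\text{on }\cF.
$$
We apply \eqref{basic} and \eqref{claim} on at most $C\ln R$ dyadic intervals. The probability of this part is at most $CL^{23}(R^{-1/20}+R^2\zeta)\ln R$.

(iii) $s>2S_2$. Let $\Omega=Z\cup\{\gamma'>S_2/L\}$. By Lemma \ref{lower} (1), $\one_\Omega\le\one_Z+CL^4S_2^{-4}T^{00}$. By \eqref{claim}, the $q\in\cQ_L$ whose line spends more than half of $[S_2,2S_2]$ in $\Omega$ have probability at most
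$$
2S_2^{-1}\langle\one_\Omega\rangle_{S_2}\le CL^{22}(R^{-1/4}+R^2\zeta).
$$
Outside $\Omega$ we have $\nu\ge L/(2S_2)$. So, for the other $q\in\cQ_L$, the conditional probability that $s>2S_2$ is at most $\exp(-L/4)$.

Add these bounds and the probability of $\cQ_L^c$, and recall that $R=L^{1000}$. For large $R_0$, the event $\{\Gamma'<\ln e+\ln L\}$ has probability at most $C/L+\min\{1,R^3\zeta\}$. Therefore
$$
\Em[\Gamma']\ge\ln e+\ln L-2\big(C/L+\min\{1,R^3\zeta\}\big)\ln R.
$$
This gives the assertion when $R_0$ is large.

\medskip
\noindent$\bullet$ The case $\theta>\theta_0$, $R<R_0$: Now $(U,\beta)$ ranges over a compact set, so the law of $q$ has density at most $C\exp(-cq^0)$. Fix $L$. If $q^0\le L$ and $\Gamma'<\Gamma_*$, then $(z',q)$ is typical and $R'\le C_L$. Hence $\nu'\le C_L$ and $z'\in W\cup Z$. By \eqref{basic}, \eqref{sparse} and Lemma \ref{lines}, the probability of this event tends to zero as $t\to\infty$, uniformly in $z$. Since $L$ is arbitrary, $\Em[\Gamma_*-\Gamma']\le1$ for large $t$.

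Lemma \ref{laws} (1) and Jensen's inequality give $\Em[\ln q^0]\ge\ln R\ge\ln e$. Thus $\Em[\Gamma']\ge A_2-1+\ln e\ge\ln e+A_1\theta$.
\end{proof}

We have $w'/\psi(z)=\exp\big(k(\Gamma'-\ln e-A_0\ln(q^0/R))\big)$. By \eqref{wbounds}, we also have
$$
2k\psi\min\{1,R^3\zeta\}\ln R\le2(k\ln R)R^{-k(A_0-4)}\zeta^k\le\zeta^k.
$$
We use $\exp y\ge1+y$, Lemma \ref{laws} (2), and Lemmas \ref{absorb} and \ref{emit}. For almost every non-vacuum $z\in B$ with $t$ large, we obtain
\begin{equation}\label{drift}
\varepsilon\gamma\big(\Em[w']-\Ab[w]\big)\ge k\psi\gamma(\varepsilon-n)-CT^{00}\big(\omega(t)+\zeta(t)^k\big).
\end{equation}

\subsection{Proof of Proposition \ref{tight}}
Let $t_0=k^{-2/3}$. For $t\ge t_0$ we split \eqref{Duh} as $F=F^G+F^B$, where, along characteristics,
$$
F^G(t)=\int_{t_0}^t\pi(s,t)(\nu J\one_G)(s)\,ds.
$$
Since $\int\pi(s,t)\nu(s)\,ds\le1$, we have $F^G\le C\exp(-cq^0)$, with constants depending on $N_*$. Treating $W$ and $W^c$ separately, we also find
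\begin{equation}\label{FG}
F^G(z,q)\le\sup_{\bar J\in\cK}\bar J(q)+C\int_0^{t-t_0}\exp(-cq^0-s/q^0)\one_W(z-sv)\,ds.
\end{equation}
By \eqref{sparse} and Lemma \ref{lines}, there is $C_\cK$ independent of $N_*$ such that $\int(q^0)^2F^G\,dq\le C_\cK$, provided $k$ is small depending on $N_*$.

\noindent$\bullet$ The Lyapunov functional: Along characteristics, let $V(t)=\int_t^\infty\pi(t,s)(\nu w)(s)\,ds$. This is the expected value of $w$ at the next absorption. Fubini's theorem and Lemma \ref{duhamel} give
\begin{align*}
(F^BV)(t)+\int_{t_0}^t\nu F^Bw\,ds&=(FV)(t_0)+\int_{t_0}^t\nu JV\one_B\,ds,\\
F^G(t)+\int_{t_0}^t\nu F^G\,ds&=\int_{t_0}^t\nu J\one_G\,ds.
\end{align*}
Define $Y(t)=\iint q^0(F^G+F^BV)(t)\,dqdx$. We add the two identities, integrate against $q^0\,dqdx$, and use \eqref{mom} on $G$. With all space-time integrals restricted to $[t_0,t]$, we get
\begin{equation}\label{Y}
Y(t)-Y(t_0)=\int_G\int q^0\nu F^B(1-w)\,dqdz+\int_B\varepsilon\gamma\big(\Em[w']-\Ab[w]\big)\,dz-\int_BI\,dz,
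\end{equation}
where $I=\int q^0\nu F^G(1-w)\,dq$. The first term on the right is nonnegative.

\noindent$\bullet$ Estimate of $I$: On $Z$ we use the Cauchy-Schwarz inequality:
$$
I\le\Big(\int q^0\nu^2F\,dq\Big)^{1/2}\Big(\int q^0F^G\,dq\Big)^{1/2}\le C\varepsilon^{1/2}.
$$
This gives $\int_{Z_t}I\,dx\le C|Z_t|^{1/2}$.

On $B\setminus Z$ we use $1-w\le k(A_0+A_2)q^0$ and $\nu\le2\gamma$. These give $I\le kC_2\gamma$, with $C_2$ independent of $N_*$. There are two possibilities.

If $\varepsilon-n>N_*$, then \eqref{wbounds} and Lemma \ref{lower} (1) give $\psi(\varepsilon-n)\ge cN_*^{1/2}$. We now fix $N_*$ so large that $cN_*^{1/2}\ge C_2$.

Otherwise $\beta>N_*\ge\varepsilon-n$, and \eqref{ebeta} gives $n\le\beta(\varepsilon-n)\le\beta^2$. Then $\gamma\le CD$ by Lemma \ref{lower} (2). In both cases
$$
I\le k\psi\gamma(\varepsilon-n)+CD\qquad\text{on }B\setminus Z.
$$

\noindent$\bullet$ Conclusion: We insert these bounds and \eqref{drift} into \eqref{Y}. The terms $k\psi\gamma(\varepsilon-n)$ cancel, and for all $t\ge t_0$,
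$$
Y(t)\ge Y(t_0)-C\int_{t_0}^\infty\Big(\omega(s)+\zeta(s)^k+|Z_s|^{1/2}+\int_{\T^3}D\,dx\Big)ds.
$$
The integral tends to zero as $k\to0$. For the second term this follows from \eqref{zeta}, since $\int_{t_0}^\infty\exp(-ks^2)\,ds\le k^{-1/3}\exp(-k^{-1/3})$. The other terms are fixed integrable functions.

By \eqref{wbounds}, \eqref{prob} and \eqref{tail},
$$
Y(t_0)\ge\exp(-kA_2)\Big(\iint(q^0)^{1-kA_0}F_0\,dqdx-11A_0\cE k^{1/3}\Big)=\cE-o(1).
$$
Finally $V\le(q^0)^{-k}$. So, as $k\to0$ and uniformly in $t\ge t_0$,
$$
\frac12\iint_{q^0>2^{1/k}}q^0F^B(t)\,dqdx\le\iint q^0F^B(1-V)(t)\,dqdx=\cE-Y(t)\le o(1).
$$
Together with $F^G\le C\exp(-cq^0)$, this proves the proposition.\qed

\section{Proof of the main results}
\subsection{Proof of Theorem \ref{main}}
Existence is Proposition \ref{exist}. Let $F$ be any solution and let $t_j\to\infty$. By Propositions \ref{limit} and \ref{tight}, a subsequence of $F(t_j)$ converges in $L^1_1$ to a global Maxwellian. This Maxwellian has the mass, momentum and energy of $F_0$. Two Maxwellians $J_1,J_2$ with this property satisfy $\int(J_1-J_2)\ln(J_1/J_2)\,dq=0$, so they coincide. Hence the whole trajectory converges.\qed

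\subsection{Proof of Theorem \ref{slow}}
For $j\ge1$, choose $t_j\ge j$ with $\rho(t_j)\le4^{-j}$, and let $d_j\in(0,1/4)$. The set
$$
\{(x,q):\ |x^1|<d_j,\ \ q^0\ge j^2,\ \ t_j(1-\hat q^1)\le d_j\}
$$
has infinite measure. So it supports a function $f_j$ with $0\le f_j\le2^{-j}$ and $\|f_j\|_{L^1_1}=2^{-j}$. Let $F_0=J^0+\sum_jf_j$, where $J^0$ is a global Maxwellian. This function is bounded and satisfies \eqref{data}, and its energy $\cE$ does not depend on the $d_j$.

Let $F$ be any solution. The part $\pi(0,t)f_j$ of \eqref{Duh} stays, up to time $t_j$, in the slab
$$
\Sigma=\{z:\ t\le t_j,\ |x^1-t|<2d_j\ (\mathrm{mod}\ 1)\}.
$$
By \eqref{prob}, the energy it loses is at most $\int_\Sigma\varepsilon\gamma\,dz$. By \eqref{TVV} with $V^\mu=(1,1,0,0)$, we have $\varepsilon\gamma^{-2}\le8(T^{00}-T^{01})$. H\"older's inequality and Lemma \ref{flux} give
$$
\int_\Sigma\varepsilon\gamma\,dz\le\Big(\int_\Sigma\varepsilon\gamma^2dz\Big)^{3/4}\Big(\int_\Sigma\varepsilon\gamma^{-2}dz\Big)^{1/4}\le C\cE t_jd_j^{1/4}.
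$$
We choose $d_j$ so that this is at most $2^{-j-1}$. Then $F(t_j)$ has energy at least $2^{-j-1}$ in $\{q^0\ge j^2\}$. Therefore $\|F(t_j)-J^\infty\|_{L^1_1}\ge2^{-j-1}-C\exp(-cj^2)$, which proves the theorem.\qed

\subsection{Proof of Theorem \ref{unique}}
$\bullet$ Lower bound: Let $F$ be any solution. Young's inequality gives, for $r>0$,
$$
rq^0|F-J^\infty|\le F\ln\frac F{J^\infty}-F+J^\infty+J^\infty\big(\exp(rq^0)-1-rq^0\big).
$$
Take $r=\sqrt\delta$. By \eqref{Hthm} and the conservation laws, $\|F(t)-J^\infty\|_{L^1_1}\le C\sqrt\delta$ for all $t$.

Let $\cK$ be a compact neighborhood of $J^\infty$, and define $W$ and $Z$ as in Section 4, decreasing $a$ if necessary. Lemma \ref{fields} and \eqref{Zsmall} give $|W_t|+|Z_t|\le C\sqrt\delta$. For $\delta\le\delta_1(a,J^\infty)$, Lemma \ref{void} applies to every $j\ge0$, and all the $y_j$ are small. By induction they all vanish. Hence $\sigma\ge\sigma_0$ almost everywhere.

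\noindent$\bullet$ Uniqueness: Let $F$ be the solution of Proposition \ref{exist}. On a bounded time interval, $T^{00}$ is bounded. So $\mm(F)$ stays in a compact subset of $\cO$, by Lemma \ref{lower} (3). For any other solution $\widetilde F$, we then have
$$
|Q(\widetilde F)-Q(F)|_1\le C|\widetilde F-F|_1
$$
almost everywhere. Where $|\widetilde F-F|_1$ is small, this follows from Lemma \ref{fields}. Elsewhere it follows from $|Q(\widetilde F)|_1\le2|\widetilde F|_1$ and the bound on $|F|_1$. Gr\"onwall's inequality gives $\widetilde F=F$, and (1) is proved.

\noindent$\bullet$ Uniform bound: Put
$$
L_1=1+\int q^0\Big(\Lambda(q^0)^{-m}+\sup_{\bar J\in\cK}\bar J\Big)dq.
$$
Suppose that $T^{00}\le L_1$ up to time $j$, which is true for $j=0$. By Lemma \ref{lower} (3) and \eqref{Duh}, $\|F(j)\|_{\infty,m}$ is bounded independently of $j$. By Lemma \ref{PP} and Gr\"onwall's inequality, $T^{00}\le L_2$ up to time $j+1$, with $L_2$ independent of $j$ and $\delta$.

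Up to that time, the integral term of \eqref{Duh} with $t_0=0$ therefore obeys the bound \eqref{FG}, with constants depending on $L_2$. If $\delta\le\delta_2$, Lemma \ref{lines} gives $T^{00}\le L_1$ up to time $j+1$. By induction, $\mm(F)$ stays in one compact subset of $\cO$ for all time.

\noindent$\bullet$ Exponential decay: Let $f=F-J^\infty$ and $\alpha(t)=\|\mm(f)(t)\|_{L^\infty_x}$. Now $c\le\nu\le C$ and $|J(F)-J^\infty|\le C\exp(-cq^0)|\mm(f)|$. So
\begin{equation}\label{fD}
|f(z,q)|\le C\exp(-ct)(q^0)^{-m}+C\int_0^t\exp(-cs-cq^0)\,|\mm(f)(z-sv)|\,ds.
\end{equation}
By Theorem \ref{main} and Lemma \ref{lines}, $\alpha(t)\to0$. By \eqref{fD}, it suffices to show that $\alpha$ decays exponentially.

Suppose it does not. Then $\alpha(t)\exp(t/j)$ is unbounded for each $j$. So there are $t_j\ge j$ with
$$
\alpha(t_j)\ge\exp(-t_j/j),\qquad \alpha(t)\le2\alpha(t_j)\exp((t_j-t)/j)\quad\text{for }t\le t_j.
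$$
By \eqref{fD}, a subsequence of $f_j=f(t_j+\cdot)/\alpha(t_j)$ converges weakly, on bounded subintervals of $(-\infty,0]$, to some $g$ with $|g|\le C\exp(-cq^0)$. This limit has zero total mass, momentum and energy, and it solves
$$
\partial_tg+\hat q\cdot\nabla_xg=\nu^\infty(Pg-g).
$$
Here $\nu^\infty$ is the frequency of $J^\infty$, and $P$ is the derivative of $F\mapsto J(F)$ at $J^\infty$. Its range lies in $\mathcal N=\mathrm{span}\{J^\infty,q^\mu J^\infty\}$. Linearizing \eqref{cancel} shows that $P$ is the orthogonal projection onto $\mathcal N$ in $L^2(\nu^\infty dq/J^\infty)$. Duhamel's formula from $t=-\infty$ gives $|g|\le Cq^0J^\infty$.

Let $g_\xi$, $\xi\in\mathbb Z^3$, be a Fourier coefficient of $g$ in $x$. It is bounded and Lipschitz in time with values in $L^2(dq/J^\infty)$, and
$$
\frac d{dt}\int|g_\xi|^2\frac{dq}{J^\infty}=-2\int\nu^\infty|g_\xi-Pg_\xi|^2\frac{dq}{J^\infty}.
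$$
Hence $g_\xi-Pg_\xi\to0$ as $t\to-\infty$. Along a sequence of times tending to $-\infty$, $g_\xi$ therefore converges to some $h\in\mathcal N$. The equation gives $\exp(-2\pi it\,\xi\cdot\hat q)h\in\mathcal N$ for all $t$.

If $\xi\ne0$, this forces $h=0$, because $\mathcal N$ has finite dimension. If $\xi=0$, then $h=0$ because its mass, momentum and energy vanish. The norm of $g_\xi$ is nonincreasing, so $g=0$.

By Lemma \ref{avg}, $\mm(f_j)\to0$ in $L^1$ on bounded time intervals. Take $t=t_j$ in \eqref{fD}, divide by $\alpha(t_j)$, and integrate against $q^0dq$. Lemma \ref{lines} gives $1=\|\mm(f_j)(0)\|_{L^\infty_x}\to0$. This contradiction proves (2).\qed

\end{document}
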